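# Sharp h\*-monotonicity for translation-invariant valuations, and two discrete Hadwiger theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jochemko and Sanyal proved that a translation-invariant valuation has nonnegative and monotone h\*-vectors exactly when it is nonnegative on relatively open simplices. We show that the same hypothesis forces a strictly stronger system of inequalities, and that this system is complete: it describes exactly which h\*-vectors, and which increments of h\*-vectors, occur. The inequalities for increments strengthen Stanley's monotonicity theorem even for the lattice-point count. We use them to prove the Jochemko–Sanyal conjecture that the cones of nonnegative and of monotone lattice-invariant valuations are simplicial. We also disprove their conjecture that monotone valuations are combinatorially mixed monotone.

## 1. Introduction

Let Λ be $\mathbb Z^d$, or $\mathbb F^d$ for a subfield $\mathbb F\subseteq\mathbb R$. A Λ-polytope is a polytope with vertices in Λ, and $P^\circ$ denotes the relative interior of $P$. Let $G$ be a partially ordered abelian group. A *Λ-valuation* is a $G$-valued valuation φ on Λ-polytopes, with $\varphi(\emptyset)=0$, that is invariant under translations by Λ. By McMullen [M1], if $\dim P=r$, then
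$$\sum_{n\ge0}\varphi(nP)z^n=\frac{h_P(z)}{(1-z)^{r+1}},\qquad h_P(z)=h_0+h_1z+\dots+h_rz^r,\qquad h_0=\varphi(\{0\}).$$
Inequalities between polynomials are meant coefficientwise. For the lattice-point count we write $E_P(n)=|nP\cap\mathbb Z^d|$ and $h_P=h_P^*$.

### Previous results

The main theorem of [JS1] extends Stanley's nonnegativity and monotonicity theorems [S1, S2].

**Theorem A** ([JS1, Theorem 3.6]). *The following are equivalent: $\varphi(S^\circ)\ge0$ for all Λ-simplices $S$; $h_P\ge0$ for all $P$; $h_P\le h_Q$ for all $P\subseteq Q$.*

Such valuations are called *combinatorially positive*. A valuation is *weakly h\*-monotone* if $\varphi(\{0\})\ge0$ and $h_P\le h_Q$ whenever $P\subseteq Q$ have equal dimension.

**Theorem B** (part of [JS1, Theorem 5.1]). *A weakly h\*-monotone valuation is nonnegative on every Λ-simplex from which some, but not all, facets have been removed.*

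For a single polytope and the lattice-point count, Hibi [H] proved partial-sum inequalities for $h_P^*$, and Stapledon [St] sharpened them. Bajo and Beck [BB] treated such inequalities using half-open triangulations of the boundary. For combinatorially positive φ, Jochemko [J, Proposition 4.2] proved $h_1\ge h_r$ under the assumption $\varphi(P)=\varphi(-P)$ for all $P$, and showed that it can fail otherwise. For the increments $h_Q-h_P$, the best general result I know is $h_Q-h_P\ge0$.

### New results

The sharp statement compares $P$ with $-P$. Call a pair of polynomials $a=\sum_{i=1}^{m-1}a_iz^i$, $b=\sum_{i=1}^{m-1}b_iz^i$ **$m$-admissible** if $a,b\ge0$, $a(1)=b(1)$, and
$$a_1+\dots+a_k\ \ge\ b_{m-k}+\dots+b_{m-1}\qquad(1\le k\le m-1).$$

**Theorem 1.** *For a Λ-valuation φ the following are equivalent.*

*(a) $\varphi(S^\circ)\ge0$ for every Λ-simplex $S$.*

*(b) $h_0\ge0$, and $(h_P-h_0,\ h_{-P}-h_0)$ is $(r+1)$-admissible for every nonempty Λ-polytope $P$, where $r=\dim P$.*

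*(c) $h_0\ge0$, and for all nonempty Λ-polytopes $P\subseteq Q$ the pair*
$$(\delta,\bar\delta)=(h_Q-h_P,\ h_{-Q}-h_{-P})$$
*is $(r+2)$-admissible, where $r=\dim Q$.*

Thus, in addition to $\delta_i\ge0$, combinatorial positivity gives
$$\delta_1+\dots+\delta_k\ \ge\ \bar\delta_{r+2-k}+\dots+\bar\delta_r\qquad(2\le k\le r).$$
For the lattice-point count, (b) follows from [St]. To my knowledge, (c) is new even in that case.

Neither (b) nor (c) can be strengthened for the class of combinatorially positive valuations.

**Theorem 2.** *Let $r\ge1$, $\Lambda=\mathbb Z^r$, and $G=\mathbb Z$ or $\mathbb R$. Put $P=\operatorname{conv}(0,e_1,\dots,e_r)$ and $Q=\operatorname{conv}(0,2e_1,e_2,\dots,e_r)$. As φ ranges over the combinatorially positive valuations:*

*(i) $(h_P,h_{-P})$ takes exactly the values $(h_0+a,h_0+b)$ with $h_0\ge0$ and $(a,b)$ an $(r+1)$-admissible pair;*

*(ii) $(\delta,\bar\delta)$ ranges over exactly the $(r+2)$-admissible pairs of degree at most $r$.*

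For polytopes of equal dimension, the new inequalities hold under the weakest possible hypothesis on the increments.

**Theorem 3.** *If φ is weakly h\*-monotone and $P\subseteq Q$ both have dimension $r$, then $(\delta,\bar\delta)$ is $(r+2)$-admissible.*

A particular valuation can satisfy more. For the lattice-point count, the term $\delta_1$ can be dropped.

**Corollary 4.** *If $P\subseteq Q$ are nonempty lattice polytopes, $\dim Q=r$ and $\delta=h_Q^*-h_P^*$, then*
$$\delta_2+\dots+\delta_k\ \ge\ \delta_{r+2-k}+\dots+\delta_r\qquad(2\le k\le r).$$

For example, $h_2^*-h_3^*$ is monotone on lattice polytopes in $\mathbb R^3$.

The main application concerns *lattice-invariant* valuations, meaning those invariant under all affine automorphisms of $\mathbb Z^d$. Jochemko and Sanyal determined the nonnegative and the monotone ones for $d=2$. They conjectured that both cones are simplicial for every $d$ [JS1, Conjecture 1]. They also left open whether every monotone lattice-invariant valuation is weakly h\*-monotone.

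Let $\Delta f(n)=f(n+1)-f(n)$, and define
$$\lambda_j(f)=\tfrac12\Big(\Delta^jf(-\lfloor j/2\rfloor)+\Delta^jf(-\lceil j/2\rceil)\Big),$$
$$N_j(P)=\lambda_j(E_P),\qquad M_0(P)=E_P(0),\qquad M_{j+1}(P)=\lambda_j(\Delta E_P).$$

**Theorem 5.** *Let φ be a real-valued lattice-invariant valuation on lattice polytopes in $\mathbb R^d$.*

*(i) φ is nonnegative if and only if it is a nonnegative combination of $N_0,\dots,N_d$.*

*(ii) φ is monotone if and only if it is a nonnegative combination of $M_0,\dots,M_d$.*

*Both families are bases, so both cones are simplicial. For $d\ge3$, the monotone valuation $M_2$ is not weakly h\*-monotone.*

Finally, [JS2] shows that weakly h\*-monotone valuations are *combinatorially mixed monotone*. This property includes the requirement that
$$\mathrm{CM}_2\varphi(P_1,P_2)=\varphi(P_1+P_2)-\varphi(P_1)-\varphi(P_2)+\varphi(\{0\})$$
be monotone in the nonempty polytopes $P_1,P_2$, and hence nonnegative. Conjecture 1 of [JS2] asserts that every monotone Λ-valuation has this property. The conjecture is false.

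**Theorem 6.** *There is a monotone real-valued $\mathbb Z^4$-valuation φ such that $\mathrm{CM}_2\varphi(T_1,T_2)<0$ for two lattice triangles $T_1,T_2$.*

## 2. Tools

Besides Theorems A and B, we use two standard facts.

* A valuation extends to a homomorphism on the group generated by the indicator functions of Λ-polytopes ([V], [M2]). We write $\varphi(X)$ whenever the indicator function of $X$ lies in this group.
* Reciprocity [M1]: if $\dim P=r$ and $n\ge1$, the polynomial $k\mapsto\varphi(kP)$ takes the value $(-1)^r\varphi(-nP^\circ)$ at $k=-n$.

For a nonempty polytope put $F_P=\sum_{n\ge0}\varphi(nP)z^n$ and $F_{P^\circ}=\sum_{n\ge1}\varphi(nP^\circ)z^n$, and let $F_{\partial P}=F_P-F_{P^\circ}$. Reciprocity says that
$$(1-z)^{r+1}F_{P^\circ}=z^{r+1}h_{-P}(1/z).\tag{1}$$

Nonnegative polynomials $a,b$ of degree less than $m$ with zero constant term form an $m$-admissible pair exactly when
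$$\frac{a(z)-z^mb(1/z)}{1-z}\tag{2}$$
is a polynomial with nonnegative coefficients. Sums of $m$-admissible pairs are $m$-admissible. An $m$-admissible pair is also $(m+1)$-admissible, since replacing $m$ by $m+1$ adds $z^mb(1/z)$ to (2).

### Boxes

We use slices of parallelepipeds, as in [JS1]. Let $\sigma\subset\Lambda$ be affinely independent. For $Y\subseteq\mathbb R_{\ge0}^\sigma$ put
$$Y_k=\Big\{\sum_{u\in\sigma}x_uu:\ x\in Y,\ \sum_u x_u=k\Big\},\qquad B(Y)=\sum_{k\ge0}\varphi(Y_k)z^k,$$
whenever these values are defined. Translating $Y$ by an integer vector of coordinate sum $l$ multiplies $B(Y)$ by $z^l$.

A *box* is a product of intervals $(0,1)$, $[0,1)$ and $(0,1]$. The slices of the unit cube at integer heights have integer vertices. So if $Y$ is a box, $Y_k$ is a union of relatively open faces of a Λ-polytope, and therefore a disjoint union of relatively open Λ-simplices. Hence
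$$\text{condition (a) implies }B(Y)\ge0\text{ for every box }Y.\tag{3}$$

For $R\subseteq\sigma$ put
$$Y(\sigma,R)=(0,1]^R\times[0,1)^{\sigma\setminus R},\qquad F(\sigma,R)=B\big((0,\infty)^R\times[0,\infty)^{\sigma\setminus R}\big).$$
The translates of $Y(\sigma,R)$ by $\mathbb Z_{\ge0}^\sigma$ tile this half-open orthant, so
$$(1-z)^{|\sigma|}F(\sigma,R)=B(Y(\sigma,R)).\tag{4}$$
For $v\in\Lambda\setminus\operatorname{aff}\sigma$, write $v\sigma=\{v\}\cup\sigma$ and list the $v$-coordinate first. Splitting off the endpoint of the first interval gives
$$(1-z)^{|\sigma|+1}F(v\sigma,R)-(1-z)^{|\sigma|}F(\sigma,R)=B\big((0,1)\times Y(\sigma,R)\big),\tag{5}$$
$$(1-z)^{|\sigma|+1}F(v\sigma,vR)-z(1-z)^{|\sigma|}F(\sigma,R)=B\big((0,1)\times Y(\sigma,R)\big).\tag{6}$$

### Half-open decompositions

For a linearly independent set σ and $R\subseteq\sigma$, let $C(\sigma,R)$ be the set of nonnegative combinations of σ whose coefficients on $R$ are positive. The first lemma is the half-open decomposition of [KV].

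**Lemma 7.** *Let $K$ be a full-dimensional convex polyhedral cone, possibly the whole space, triangulated with maximal cones $\operatorname{cone}\sigma$. Suppose $q$ has nonzero coordinates in every basis σ, and let $R_\sigma\subseteq\sigma$ index the positive ones. Then*
$$\{x:\ x-\varepsilon q\in\operatorname{int}K\text{ for all small }\varepsilon>0\}=\bigsqcup_\sigma C(\sigma,R_\sigma).$$
*If $q\in\operatorname{int}K$, the left side is $\operatorname{int}K$.*

*Proof.* For small $\varepsilon>0$, the coordinates of $x-\varepsilon q$ in each basis σ are nonzero and have constant signs. So this point lies in $\operatorname{int}K$ exactly when it lies in the interior of a maximal cone, and that cone is unique. It lies in the interior of $\operatorname{cone}\sigma$ exactly when $x\in C(\sigma,R_\sigma)$. The last claim holds because $\operatorname{int}K$ is open and closed under addition. ∎

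**Lemma 8.** *Let $K$ be a pointed polyhedral cone of dimension $e\ge1$. Let its boundary be triangulated with maximal cones $\operatorname{cone}\rho$, and fix one of them, $\rho_0$. There are sets $R_\rho\subseteq\rho$ such that:*

* *$\partial K=\bigsqcup_\rho C(\rho,R_\rho)$;*
* *$R_\rho=\rho$ exactly for $\rho=\rho_0$;*
* *each of $0,\dots,e-1$ occurs as some $|R_\rho|$.*

*Proof.* Projection along an interior vector of $K$ maps $\partial K$ bijectively onto $\mathbb R^{e-1}$ and turns the triangulation into a complete simplicial fan. Lemma 7, with $q$ generic in the image of $\operatorname{cone}\rho_0$, gives the first two claims.

For any generic $q$, each cone τ of the fan satisfies $R_\rho\subseteq\tau\subseteq\rho$ for exactly one ρ. Hence
$$\sum_\rho z^{|R_\rho|}=\sum_\tau z^{|\tau|}(1-z)^{e-1-|\tau|}.$$
This polynomial is therefore independent of $q$ and has constant term 1. If $q$ is close to a ray generator $u$, the cones containing $u$ contribute $z$ times the corresponding polynomial of the complete quotient fan at $u$. By induction on the dimension of the fan, all $e$ coefficients are positive. ∎

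## 3. Proofs of Theorem 1 and Corollary 4

Each of (b) and (c) implies $h_Q\ge0$ for all $Q$. For (c), take $P$ to be a vertex of $Q$. So each implies (a), by Theorem A.

Now assume (a). By Theorem A, the polynomials in (b) and (c) are nonnegative. It remains to check the condition on (2).

### Proof of (b)

We decompose the boundary, as in [BB]. Triangulate $\partial P$ using the vertices of $P$, and apply Lemma 8 to the cone over $P\times\{1\}$. This gives
$$F_{\partial P}=\sum_\rho F(\rho,R_\rho),\qquad|\rho|=\dim P.\tag{7}$$
By (1) and (4),
$$\frac{h_P(z)-z^{r+1}h_{-P}(1/z)}{1-z}=(1-z)^rF_{\partial P}=\sum_\rho B(Y(\rho,R_\rho)).$$
The box $Y(\rho,R_\rho)$ contains the indicator vector of $R_\rho$, which is a vertex of its slice at height $|R_\rho|$. So $B(Y(\rho,R_\rho))\ge h_0z^{|R_\rho|}$. By Lemma 8, the sum is at least $h_0(1+z+\dots+z^r)$. Subtracting this polynomial gives (2) for the pair in (b).

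### Proof of (c)

We can pass from $P$ to $Q$ by adding one vertex at a time. Admissibility is preserved by sums and by increasing $m$. So we may assume that $Q=\operatorname{conv}(P\cup\{v\})$ with $v\notin P$.

**Case 1: $\dim P=r-1$.** Here $Q$ is a pyramid, and $\partial Q\setminus P^\circ$ is the join of $v$ with $\partial P$. Thus (7) gives $F_{\partial Q}-F_{P^\circ}=\sum_\rho F(v\rho,R_\rho)$. By (1) and (5),
$$\begin{aligned}
\frac{\delta(z)-z^{r+1}\bar\delta(1/z)}{1-z}
&=(1-z)^rF_{\partial Q}-(1-z)^{r-1}(F_P-zF_{P^\circ})\\
&=(1-z)^r(F_{\partial Q}-F_{P^\circ})-(1-z)^{r-1}F_{\partial P}\\
&=\sum_\rho B\big((0,1)\times Y(\rho,R_\rho)\big).
\end{aligned}$$
By (3), the pair is $(r+1)$-admissible, and hence $(r+2)$-admissible.

**Case 2: $\dim P=r$.** Translate so that $v=0$, and work in the linear space $\operatorname{aff}P$. The cone $K$ generated by $P$ is pointed and $r$-dimensional.

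Let $U$ be the union of the facets of $P$ whose defining inequalities are violated by $v$. Each ray of $K$ meets $U$ exactly once, namely at its first point in $P$. Put $U'=U\cap\operatorname{int}K$. Then
$$Q\setminus P=\{tp:p\in U,\ 0\le t<1\},\qquad Q^\circ\setminus P^\circ=\{tp:p\in U',\ 0<t\le1\}.$$
For the second identity, note that $Q^\circ\subseteq\operatorname{int}K$. A ray through $\operatorname{int}K$ meets $P^\circ$ in an open segment $(p,p')$ with $p\in U'$, and it meets $Q^\circ$ in $(0,p')$.

With $Z=(Q\setminus P)\cap\partial K$ and $W=(Q\setminus P)\cap\operatorname{int}K$, we obtain
$$Q\setminus P=Z\sqcup W,\qquad Q^\circ\setminus P^\circ=U'\sqcup W.$$

Triangulate $U$ using vertices of $P$. This triangulates $K$, with maximal cones $\operatorname{cone}\sigma$, $|\sigma|=r$. It also triangulates $\partial K$, with maximal cones $\operatorname{cone}\rho$, $|\rho|=r-1$. Fix such a pair with $\rho_0\subset\sigma_0$. Apply Lemma 8 with $\rho_0$, and Lemma 7 with a generic $q\in\operatorname{cone}\sigma_0$. Then $R_\sigma=\sigma$ exactly for $\sigma=\sigma_0$. No $R_\sigma$ is empty, because $-q\notin K$.

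For $X=Z,W,U'$ put $F_X=\sum_{n\ge1}\varphi(nX)z^n$. The two decompositions give
$$F_Z=\sum_\rho F(v\rho,vR_\rho),\qquad F_W=\sum_\sigma F(v\sigma,vR_\sigma),\qquad F_{U'}=\sum_\sigma F(\sigma,R_\sigma).$$
By (1),
$$c(z):=\frac{\delta(z)-z^{r+2}\bar\delta(1/z)}{1-z}=(1-z)^r\big(F_Z+F_W-z(F_{U'}+F_W)\big).$$
Applying (4) to $F_Z$ and (6) to the other terms yields the key identity
$$\boxed{\,c(z)=\sum_\rho B\big((0,1]\times Y(\rho,R_\rho)\big)+\sum_\sigma B\big((0,1)\times Y(\sigma,R_\sigma)\big).}\tag{8}$$
This identity holds for every Λ-valuation. Under (a), its right side is a nonnegative polynomial by (3). This proves Theorem 1. ∎

### Proof of Corollary 4

The claim is that $(\delta-\delta_1z,\ \delta-\delta_1z)$ is $(r+2)$-admissible. If $Q\ne P$, delete a vertex of $Q$ that is not in $P$ and take the convex hull of the remaining lattice points. Iterating, we reduce to the case where $Q$ has exactly one more lattice point than $P$. Recall that $h_1^*(P)=|P\cap\mathbb Z^d|-\dim P-1$.

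In Case 1 we have $\delta_1=0$, so Theorem 1 gives the claim.

In Case 2 we have $\delta_1=1$, and we need $c(z)\ge z+\dots+z^r$. The box $(0,1]\times Y(\rho,R_\rho)$ contains an integer point at height $|R_\rho|+1$. By Lemma 8, each of the heights $1,\dots,r$ occurs. The claim follows from (8). ∎

## 4. Proof of Theorem 3

Let φ be weakly h\*-monotone. Then $\delta,\bar\delta\ge0$, and as before it suffices to show that (8) is nonnegative. For $r=1$, it equals $z$ times the value of φ on a half-open segment, so Theorem B applies. Assume $r\ge2$. Individual terms of (8) may now be negative, so we regroup them using the following lemma.

**Lemma 9.** *Let $Y\subseteq\mathbb R_{\ge0}^\sigma$ be a bounded set defined by affine inequalities $\ell_i>0$ $(i\in I)$ and $\ell_j\ge0$ $(j\in J)$, with $J\neq\emptyset$. Let $D$ be the polytope cut out by the corresponding weak inequalities in the hyperplane $\sum x_u=k$, and suppose its vertices are integral. Suppose this hyperplane contains a point $q$ with $\ell_i(q)>0$ for $i\in I$ and $\ell_j(q)<0$ for $j\in J$. Then $\varphi(Y_k)\ge0$.*

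*Proof.* A point $x$ of the hyperplane lies in $Y$ exactly when $x+\varepsilon(x-q)$ satisfies all the inequalities strictly for small $\varepsilon>0$. We may assume such a point exists. Then $D$ is full-dimensional in the hyperplane, and the condition says that $x+\varepsilon(x-q)\in D^\circ$.

Triangulate $D$ using its vertices, and perturb $q$ within the hyperplane to be generic. Apply Lemma 7 to the cone over $D\times\{1\}$ and the vector $(q,1)$. This partitions the slice into simplices with some facets removed. The removed facets correspond to the positive barycentric coordinates of $q$. Since $q\notin D$, these coordinates take both signs for every simplex. Theorem B now applies to each piece. ∎

Lemma 9 applies at every height to a box having both a factor $[0,1)$ and a factor $(0,1]$. Take $q_u<0$ on factors $[0,1)$, $q_u>1$ on factors $(0,1]$, and $q_u=\frac12$ on factors $(0,1)$. These conditions allow any coordinate sum. This handles all terms of (8) except those of $\rho_0$ and $\sigma_0$.

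Write $\sigma_0=\rho_0\cup\{w\}$ and $H=(0,1]^{\rho_0}$. Using $(x_v,x_w)$ as the first two coordinates, the two remaining terms add up to $B(A\times H)$, where
$$A=\big((0,1]\times\{0\}\big)\sqcup\big((0,1)\times(0,1]\big)=\big((0,1)\times[0,1]\big)\sqcup\{(1,0)\}.$$
By translation invariance, replacing the point $(1,0)$ by $(0,1)$ does not change $B(A\times H)$. The resulting planar set is the disjoint union of
$$L_1=\{x_v>0,\ x_w\ge0,\ x_v+x_w<1\},\qquad L_2=\{x_v<1,\ x_w\le1,\ x_v+x_w\ge1\}.$$
The closure of $L_i\times H$ has integer vertices, and along each of its edges the coordinate sum changes by $0$ or $\pm1$. So its slices at integer heights have integer vertices.

Apply Lemma 9 with $q_u>1$ for $u\in\rho_0$, and with

* $q_v=\frac12$ and $q_w<0$ for $L_1$;
* $q_w=2$ and $q_v<-1$ for $L_2$.

Since $\rho_0\ne\emptyset$, any coordinate sum is possible in both cases. Hence $B(L_i\times H)\ge0$ for $i=1,2$, and $c(z)\ge0$. ∎

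## 5. Proof of Theorem 2

By Theorem 1, we only have to realize the stated values.

Every $m$-admissible pair $(a,b)$ is a combination, with nonnegative coefficients in $G$, of pairs $(z^i,z^j)$ with $i,j\ge1$ and $i+j\le m$. To see this, let $i$ be least with $a_i>0$ and let $j$ be greatest with $b_j>0$. The inequality for $k=m-j$ gives $i\le m-j$. Subtract $\min(a_i,b_j)\cdot(z^i,z^j)$. The pair stays admissible: for $k<m-j$ the right side of the inequality is zero, and for $k\ge m-j$ both sides drop equally. Now induct on the number of nonzero coefficients.

Since $h_P$ is linear in φ, it suffices to realize these monomial pairs, together with $(1,1)$ in (i).

Let σ be the vertex set of a unimodular $r$-simplex. Let $\theta\in[0,1)^\sigma$ have integer coordinate sum, and put
$$\varphi_\theta(X)=\Big|X\cap\Big(\sum_u\theta_uu+\mathbb Z^r\Big)\Big|.$$
This valuation is combinatorially positive. The vectors $(u,1)$, $u\in\sigma$, form a basis of $\mathbb Z^{r+1}$. So for $\varphi_\theta$ we have $B(Y(\sigma,R))=z^k$, where $k$ is the coordinate sum of the unique point of $Y(\sigma,R)$ congruent to θ modulo $\mathbb Z^\sigma$. Replacing $X$ by $-X$ replaces θ by $-\theta$.

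(i) Let σ be the vertex set of $P$, so that $h_P=B(Y(\sigma,\emptyset))$. The choice $\theta=0$ gives $(1,1)$. For $i+j\le r+1$, let θ have $i+j$ coordinates equal to $i/(i+j)$ and all others zero. This gives $(z^i,z^j)$.

(ii) Let $v=2e_1$ and $\sigma=\{v,e_1,\dots,e_r\}$. Then $Q\setminus P$ is $\operatorname{conv}\sigma$ with the facet opposite $v$ removed, so $\delta=B(Y(\sigma,\{v\}))$. For $i+j\le r+1$, choose θ as in (i), with $\theta_v\ne0$. For $i+j=r+2$ and $2\le i,j\le r$, take $\theta_v=0$ and all other coordinates equal to $(i-1)/r$. The two coordinate sums are then $1+(i-1)=i$ and $1+(r-i+1)=j$. ∎

## 6. Proof of Theorem 5

By the Betke–Kneser theorem [BK], the $d+1$ coefficients of $E_P$ form a basis of the real-valued lattice-invariant valuations. Put
$$p_0=1,\qquad p_{2k-1}(n)=\binom{n+k-1}{2k-1},\qquad p_{2k}(n)=\frac n{2k}\,p_{2k-1}(n)\qquad(k\ge1).$$
Stirling's central interpolation formula states that $f=\sum_j\lambda_j(f)p_j$ for every polynomial $f$. It follows that $(N_j)$ and $(M_j)$ are bases.

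Put $t=z/(1-z)^2$ and $s=(1+z)/(1-z)$, so that $s^2=1+4t$. Since $2p_{2k}=\binom{n+k}{2k}+\binom{n+k-1}{2k}$, we have
$$\sum_{n\ge0}p_{2k-1}(n)z^n=t^k,\qquad\sum_{n\ge0}p_{2k}(n)z^n=\tfrac12st^k\qquad(k\ge1).\tag{9}$$

**Lemma 10.** *Let $f$ be a real polynomial with $\sum_{n\ge0}f(n)z^n=g(z)/(1-z)^m$, where $\deg g<m$. Suppose that $g$ and $g^-=(g(z)-z^mg(1/z))/(1-z)$ have nonnegative coefficients. Then $\lambda_j(f)\ge0$ for all $j$.*

*Proof.* Write
$$\frac{2g}{(1-z)^m}=\frac{g(z)+z^mg(1/z)}{(1-z)^m}+\frac{g^-(z)}{(1-z)^{m-1}}.$$
The numerators on the right are nonnegative and symmetric about $m/2$ and $(m-1)/2$, respectively. So both fractions are nonnegative combinations of the series
$$\frac{z^i+z^{i+l}}{(1-z)^{2i+l}}=t^i\,\frac{(s+1)^l+(s-1)^l}{2^l}\qquad(i,l\ge0).$$
These are polynomials in $s,t$ with nonnegative coefficients. Using $s^2=1+4t$, we obtain a nonnegative combination of the series $t^k$ and $st^k$ with $k\ge0$.

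For $n\ge1$, the coefficients of $z^n$ in $1$ and $s$ are $0$ and $2$. Together with (9), this shows that $f$ is a nonnegative combination of the $p_j$. ∎

**The $N_j$ are nonnegative.** Apply Lemma 10 with $f=E_P$, $g=h_P^*$ and $m=\dim P+1$. Its hypothesis follows from Theorem 1(b). Hibi's inequalities would also suffice for this step.

**The $M_j$ are monotone.** This is clear for $M_0$. Let $P\subseteq Q$ have equal dimension $r\ge1$, and put $f=\Delta(E_Q-E_P)$. Since $E_Q(0)=E_P(0)$,
$$\sum_{n\ge0}f(n)z^n=\frac{\delta(z)/z}{(1-z)^r}.$$
With $g=\delta/z$ and $m=r$, Theorem 1(c) gives
$$zg^-(z)=\frac{\delta(z)-z^{r+2}\delta(1/z)}{1-z}\ge0.$$
By Lemma 10, $M_{j+1}(Q)-M_{j+1}(P)=\lambda_j(f)\ge0$.

For unequal dimensions we argue as in [JS1, §5]. It suffices to treat a pyramid $Q$ with apex $0$ over a nonempty $P$. Then $Q\setminus P=2Q\setminus\operatorname{conv}(P\cup2P)$, which reduces the claim to equal dimensions. The case $P=\emptyset$ follows because each $M_j$ is nonnegative on a point.

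**Necessity.** For each $j$ we construct $j$-dimensional lattice polytopes $J_{j,m}$ such that positive multiples of their Ehrhart polynomials converge to $p_j$ as $m\to\infty$. Let $J_{0,m}$ be a point. For $k\ge1$ let
$$J_{2k-1,m}=\Big\{(x,y)\in\mathbb R^k\times\mathbb R^k:\ 0\le x_i\le my_i,\ \sum_i y_i=1\Big\},$$
the join of $k$ segments of length $m$. By (9),
$$m^{-k}E_{J_{2k-1,m}}(n)=\sum_{n_1+\dots+n_k=n}\ \prod_i\Big(n_i+\frac1m\Big)\longrightarrow[z^n]\,t^k=p_{2k-1}(n).$$
For $J_{2k,m}=J_{2k-1,m}\times[0,m]$, it follows that $m^{-k-1}E_{J_{2k,m}}\to np_{2k-1}=2k\,p_{2k}$. The degrees are bounded, so the convergence is coefficientwise. After a lattice isomorphism we may regard $J_{j,m}$ as lying in $\mathbb R^j$.

If $\varphi=\sum_i\alpha_iN_i$ is nonnegative, evaluate it on $J_{j,m}$, rescale, and let $m\to\infty$. This gives $\alpha_j\ge0$.

If $\varphi=\sum_i\beta_iM_i$ is monotone, then $\beta_0=\varphi(\{0\})\ge0$. For $j<d$, put $J=J_{j,m}$ and $J'=\operatorname{conv}(J\cup\{e_{j+1}\})$. Then $E_{J'}(n)-E_J(n)=\sum_{l=0}^{n-1}E_J(l)$, so $\Delta(E_{J'}-E_J)=E_J$. Therefore
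$$0\le\varphi(J')-\varphi(J)=\sum_i\beta_{i+1}N_i(J).$$
The same limit gives $\beta_{j+1}\ge0$.

**The last assertion.** We have
$$M_2(P)=\tfrac12\big(E_P(2)-E_P(1)-E_P(0)+E_P(-1)\big).$$
A unimodular tetrahedron with three facets removed has Ehrhart polynomial $\binom n3$, so $M_2$ takes the value $-\frac12$ on it. By Theorem B, $M_2$ is not weakly h\*-monotone for $d\ge3$. ∎

The proof also shows that the closed convex cone spanned by Ehrhart polynomials in dimension at most $d$ is generated by $p_0,\dots,p_d$. These polynomials have only real roots, all at most $\lfloor(d-1)/2\rfloor$. So the nonnegativity of the Taylor coefficients of $E_P$ at $\lfloor(d-1)/2\rfloor$, shown recently by Liu and Zhang [LZ], is a special case.

## 7. Proof of Theorem 6

Let $T=\operatorname{conv}(0,e_1,e_2)\subset\mathbb R^2$. Call the $\mathbb Z^4$-translates of $T\times T$ *cells*, and let $X$ be their union. Then $\psi(P)=\operatorname{vol}(P\setminus X)$ is a $\mathbb Z^4$-valuation, where vol is four-dimensional volume.

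**Lemma 11.** *If a lattice 4-simplex $S$ lies in no cell, then $\psi(S)\ge\operatorname{vol}(S)/6912$.*

*Proof.* The projection of $S$ to one of the two factors $\mathbb R^2$ is a lattice polygon $K$ that is not a translate of $T$. Let $A$ be its area and put $\Omega=\mathbb R^2\setminus(T+\mathbb Z^2)$. We first show that $\operatorname{area}(K\cap\Omega)\ge A/6$.

Almost everywhere, the indicator function of Ω is $\{x\}+\{y\}-\{x+y\}$, where braces denote fractional parts. For a primitive integral linear form ℓ, let $b(\ell)$ be the lattice length of the face of $K$ that maximizes ℓ. On the interval $\ell(K)$, the lattice length of the chord $K\cap\{\ell=\xi\}$ is continuous in ξ and affine between consecutive integers. Integrating over each unit interval and telescoping gives
$$\int_K\big(\{\ell\}-\tfrac12\big)=\frac{b(\ell)-b(-\ell)}{12}.$$
Hence $\operatorname{area}(K\cap\Omega)\ge A/2-\beta/12$, where $\beta=b(-x)+b(-y)+b(x+y)$.

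If $A\ge1$, Pick's formula gives $\beta\le2A+2\le4A$. If $A=\frac12$, then $K$ is a unimodular triangle that is not a translate of $T$, so $\beta\le2=4A$. In both cases $\operatorname{area}(K\cap\Omega)\ge A/6$.

Let μ be the largest area of a fibre of $S\to K$, attained over $a\in K$. Put $K'=a+\frac{23}{24}(K-a)$. By convexity, every fibre over $K'$ has area at least $\mu/576$. Moreover $\operatorname{area}(K\setminus K')=47A/576<A/12$, so $\operatorname{area}(K'\cap\Omega)\ge A/12$. Therefore
$$\psi(S)\ge\frac A{12}\cdot\frac\mu{576}\ge\frac{\operatorname{vol}(S)}{6912}.\qquad∎$$

Only finitely many pointed cones are generated by subsets of $\{-1,0,1\}^4$. Choose a finite set $\mathcal U=-\mathcal U\subset\mathbb Z^4$ that contains, for each such cone, a vector having negative inner product with all its nonzero elements. Put
$$\omega(P)=\sum_{u\in\mathcal U}\max_{p\in P}\langle u,p\rangle,\qquad\omega(\emptyset)=0.$$
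This is a monotone, Minkowski additive $\mathbb Z^4$-valuation. Define
$$\eta=55\cdot6912\,\psi-\operatorname{vol},\qquad\varphi=\eta+3\omega.$$

**φ is monotone.** Since φ vanishes on points, it suffices to treat $Q=\operatorname{conv}(P\cup\{v\})$ with $P\ne\emptyset$ and $v\notin P$. If $\dim Q<4$, only ω contributes.

Otherwise, the closure of $Q\setminus P$ is triangulated by lattice 4-simplices with vertex $v$. Their edges at $v$ generate the pointed cone spanned by $Q-v$. Exactly nine cells contain $v$, and each has volume $\frac14$. So the simplices that lie in cells have total volume at most $\frac94$.

* Suppose some simplex lies in no cell. Such simplices have total volume at least $\frac1{24}$, so Lemma 11 gives $\eta(Q)-\eta(P)\ge\frac{54}{24}-\frac94=0$.
* Suppose every simplex lies in a cell. Then $\eta(Q)-\eta(P)\ge-\frac94$, and the cone spanned by $Q-v$ is generated by vectors in $\{-1,0,1\}^4$. So some $u\in\mathcal U$ is maximized on $Q$ only at $v$. By integrality, $\omega(Q)-\omega(P)\ge1$.

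In both cases $\varphi(Q)\ge\varphi(P)$.

**$\mathrm{CM}_2\varphi$ takes a negative value.** Let $T_1=T\times\{0\}$ and $T_2=\{0\}\times T$. The contribution of ω cancels by Minkowski additivity. The valuation ψ vanishes on $T_1+T_2=T\times T$ and on its faces. Hence
$$\mathrm{CM}_2\varphi(T_1,T_2)=-\operatorname{vol}(T\times T)=-\tfrac14.\qquad∎$$
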